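\documentclass[twoside,12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cHom}{{\mathcal H}om}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\MIC}{MIC}
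\DeclareMathOperator{\HIG}{HIG}

\begin{document}

\title{Higgs--de Rham sequences of large rank\\ and foliations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lan--Sheng--Zuo conjecture in rank larger than the
characteristic $p$. We show that on a liftable polarized variety it
holds in all ranks if and only if the cotangent bundle has no subsheaf
of positive degree, and that otherwise it fails in every large rank.
We also decide the conjecture on every such variety in every rank
below $2p$. In particular, it holds in these ranks if the variety has
Picard number one and dimension at least two.
\end{abstract}

\section*{Introduction}

In this paper we find the varieties on which the Lan--Sheng--Zuo
conjecture is true. Let $X$ be a smooth projective polarized variety
of dimension $n$ in characteristic $p$, which lifts modulo $p^2$. The
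conjecture \cite{LSZ1} predicts that every slope semistable Higgs
sheaf $(E,\theta)$ on $X$ with $\theta^p=0$ is the first term of an
infinite Higgs--de Rham sequence of semistable sheaves. By Langer's
theorem \cite[Theorem 5.12]{La2} this is so in rank $r\le p$.

We prove that the conjecture holds on $X$ in all ranks if and only if
$\mu_{\max}(\Omega_X)\le 0$. If this inequality fails then the
conjecture fails in every sufficiently large rank, and it fails for
some stable system of Hodge sheaves with at most two graded pieces
(Theorem \ref{all-ranks}).

In the ranks $p<r<2p$ the answer is different. For each such $r$ the
conjecture holds in rank $r$ if and only if
$$\deg \dv (df)\le 0\quad\hbox{for every rational function $f$ on $X$ with $df\ne 0$}\eqno{(*)}$$
(Theorem \ref{below-2p}). If $(*)$ fails then the conjecture fails in
every rank $r>p$. So on any given variety, either the bound $r\le p$
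is optimal or it can be replaced by $r\le 2p-1$. The latter bound is
sharp: for every $p$ we construct a threefold which satisfies $(*)$
and carries a counterexample of rank $2p$ (Proposition \ref{sharp}).

We also show that the conjecture holds for
$$r\le (\lceil 2\sqrt s\,\rceil-1)(p-1)+1,$$
where $s$ is the least rank of a subsheaf of $\Omega_X$, some
Frobenius pull back of which has a subsheaf of positive degree
(Theorem \ref{range}). For $s=1$ this is Langer's bound. On varieties
of Picard number one we get the conjecture for $r\le 2p-1$ if $n\ge 2$,
and for $r\le 3p-2$ if $n\ge 3$ and $p\ge 3$. In all the positive
results the Higgs--de Rham sequence is the canonical one, defined by
Simpson's filtration.

\medskip

Ranks $2$ and $3$ were first studied in \cite{LSZ1} and \cite{Li}. The
case $r\le p$ was also obtained, over $\bar{\mathbb F}_p$, by Lan,
Sheng, Yang and Zuo (see \cite{LSYZ} and the appendix to \cite{LSZ2}).
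The work closest to ours is that of Liu and Sheng
\cite[Theorem 1.2]{LS}, who settled the case of curves: the conjecture
is true in genus $\le 1$, and in genus $\ge 2$ it is false in every
rank $r>p$. They also noted that the condition
$\mu_{\max}(\Omega_X)\le 0$ is sufficient in any dimension
\cite[Remark 3.1]{LS}. What is new here is its necessity, and the fact
that in higher dimensions the conjecture can hold well beyond rank $p$
without it.

The proofs relate the conjecture to $p$-closed foliations with negative
normal sheaf. On the one hand, a minimality property of Simpson's
filtration shows that a counterexample of small rank produces such a
foliation. On the other hand, such a foliation exists whenever
$\mu_{\max}(\Omega_X)>0$, and differential operators transverse to it
give counterexamples. This construction extends that of \cite{LS}, as
well as the canonical filtration of Joshi--Ramanan--Xia--Yu
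\cite{JRXY} and Sun \cite{Su}.

\subsection{Notation}

Throughout, $X$ is a smooth connected projective variety of dimension
$n\ge 1$ over an algebraically closed field $k$ of characteristic
$p>0$, with a fixed lifting to $W_2(k)$. We write $K$ for its function
field, $G_K$ for the generic fibre of a sheaf $G$, and $F$ for the
absolute Frobenius morphism. We fix an ample divisor $H$, which we can
assume to be very ample, and we set $\deg G=c_1(G)H^{n-1}$.
(Semi)stability always means slope (semi)stability, and semistable
sheaves are torsion free.

An open subset is \emph{big} if its complement has codimension at
least $2$. A vector bundle on a big open subset has a unique reflexive
extension to $X$, to which connections and Higgs fields extend. So we
can speak of degrees and stability on big open subsets. When computing
slopes we take tensor products modulo torsion.

A sheaf is \emph{strongly semistable} if all its Frobenius pull backs
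are semistable. We call a Harder--Narasimhan filtration \emph{strong}
if its quotients are strongly semistable. We use two known facts.
For any torsion free $G$ and all $e\gg 0$ the Harder--Narasimhan
filtration of $(F^e)^*G$ is strong \cite[Theorem 2.7]{La1}. Tensor
products of strongly semistable sheaves are strongly semistable
(see \cite{RR} and \cite[Section 6]{La1}). It follows that the numbers
$$L_{\max}(G)=\lim_{e\to\infty}\frac{\mu_{\max}((F^e)^*G)}{p^e},\qquad
L_{\min}(G)=-L_{\max}(G^*)$$
are additive in tensor products. We have
$L_{\min}\le\mu_{\min}\le\mu_{\max}\le L_{\max}$, and the outer
inequalities are equalities if the Harder--Narasimhan filtration is
strong.

For a Higgs field $\theta$ and a vector field $v$ we write $\theta_v$
for the contraction. The equality $\theta^j=0$ means that all products
$\theta_{v_1}\cdots\theta_{v_j}$ vanish, and $\ker\theta^j$ denotes
the common kernel of these products. The \emph{level} of a nilpotent
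$\theta$ is the largest $j$ with $\theta^j\ne 0$. A \emph{flat sheaf}
is a coherent sheaf with an integrable connection $\nabla$. The same
conventions apply to its $p$-curvature
$\psi(v)=\nabla_v^p-\nabla_{v^{[p]}}$.

\section{Semistable filtrations and Higgs--de Rham sequences}

In this section we recall the conjecture and prove two properties of
gr-semistable filtrations. The first one is used to prove the
conjecture and the second one to disprove it.

\subsection{Minimality of Simpson's filtration}

Let $V$ be a torsion free flat sheaf. A \emph{Griffiths transverse
filtration} is a finite exhaustive decreasing filtration
$(N^i)_{i\in\ZZ}$ of $V$ by saturated subsheaves such that
$\nabla N^i\subset N^{i-1}\otimes\Omega_X$. Then $E=\Gr_NV$ is a system
of Hodge sheaves, i.e., a graded Higgs sheaf with
$\theta(E^i)\subset E^{i-1}\otimes\Omega_X$. Its graded Higgs
subsheaves are called \emph{subsystems}, and (semi)stability of a
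system is tested on subsystems. A system is semistable if and only if
it is semistable as a Higgs sheaf \cite[Corollary 3.5]{La2}. If
$\Gr_NV$ is semistable then $N^\bullet$ is called
\emph{gr-semistable}. A flat subsheaf of $V$ induces a subsystem of
the same rank and degree, so (semi)stability of $\Gr_NV$ implies that
of $V$.

Assume that $V$ is semistable. Following \cite{Si}, we start with the
filtration $N_0^\bullet$ given by $N_0^0=V$ and $N_0^1=0$. If
$\Gr_{N_t}V$ is not semistable and $\bigoplus B^i$ is its maximal
destabilizing Higgs subsheaf, we let $N_{t+1}^{i+1}$ be the preimage of
$B^i$ in $N_t^i$. By \cite[Theorem 5.5]{La2} this process stops. The
resulting gr-semistable filtration $N_S^\bullet$ is \emph{Simpson's
filtration}. It satisfies $N_S^0=V$.

\begin{Lemma}\label{minimal}
If $M^\bullet$ is a gr-semistable filtration of $V$ with $M^0=V$ then
$N_S^i\subset M^i$ for all $i$.
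\end{Lemma}

\begin{proof}
We show by induction that $N_t^\bullet\subset M^\bullet$. This is clear
for $t=0$. If it holds for $t$ then we get a map of Higgs sheaves
$\Gr_{N_t}V\to\Gr_MV$. It kills $\bigoplus B^i$, since this Higgs sheaf
is semistable of slope $>\mu(V)$. This means that
$N_{t+1}^{i+1}\subset M^{i+1}$ for all $i$.
\end{proof}

\begin{Corollary}\label{strict}
Let $A$ be a non-zero torsion free quotient of $\Gr_{N_S}V$ by a
subsystem. If $A^0=0$ then $\mu(A)>\mu(V)$.
\end{Corollary}

\begin{proof}
Otherwise $\mu(A)=\mu(V)$, so both $A$ and the kernel $I$ of
$\Gr_{N_S}V\to A$ are semistable of slope $\mu(V)$ (or $I=0$). Let
$M^i$ be the preimage of $I^i$ in $N_S^i$. This is a Griffiths
transverse filtration with $M^0=V$. The exact sequences
$$0\to A^{i+1}\to M^i/M^{i+1}\to I^i\to 0$$
are compatible with the Higgs fields, so $M^\bullet$ is gr-semistable.
By Lemma \ref{minimal} we have $M^\bullet=N_S^\bullet$, and hence $A=0$.
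\end{proof}

\subsection{Strongly Higgs semistable sheaves}

Let $\HIG_{p-1}$ be the category of coherent Higgs sheaves with
$\theta^p=0$ and let $\MIC_{p-1}$ be the category of flat sheaves with
$\psi^p=0$. We identify $X$, as a scheme, with its Frobenius twist.
By \cite[Theorem 2.8]{OV} the lifting of $X$ defines an exact
equivalence
$$C^{-1}:\HIG_{p-1}\to\MIC_{p-1},$$
whose quasi-inverse we denote by $C$. It commutes with restriction to
open subsets and sends $(G,0)$ to $F^*G$ with the canonical
connection. For a vector bundle $G$ we have
$C^{-1}(G\otimes E)=F^*G\otimes C^{-1}(E)$. Locally $C^{-1}(E)$ is
isomorphic to $F^*E$, with $p$-curvature $\pm F^*\theta$. The functor
$C^{-1}$ preserves ranks and multiplies degrees by $p$, so both $C$ and
$C^{-1}$ preserve semistability and stability.

\begin{Definition}
An object $E_0$ of $\HIG_{p-1}$ is \emph{strongly Higgs semistable} if
there are Higgs sheaves $E_1,E_2,\dots$ and Griffiths transverse
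filtrations such that $E_{i+1}=\Gr C^{-1}(E_i)$ and every $E_i$,
$i\ge 0$, is a semistable object of $\HIG_{p-1}$.

We say that \emph{the conjecture holds in rank $r$} if every semistable
object of $\HIG_{p-1}$ of rank $r$ is strongly Higgs semistable. It
\emph{holds canonically} if, moreover, one can use Simpson's filtration
at every step.
\end{Definition}

This is the convention of \cite{La2} and \cite{LS}. In \cite{LSZ1} and
\cite{LSZ2} one also bounds the length of the filtrations. Our
counterexamples apply a fortiori to these versions, whereas our
positive results are stated only for the above definition.

By induction on $i$, the conjecture holds canonically in rank $r$ as
soon as $\theta^p=0$ on $\Gr_{N_S}V$ for every semistable
$V\in\MIC_{p-1}$ of rank $r$. In the other direction we use the
following variant of the uniqueness of filtrations with stable
associated graded (cf.\ \cite[Proposition 4.3]{Si} and
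\cite[Corollary 5.6]{La2}).

\begin{Lemma}\label{criterion}
Let $V$ be a semistable flat bundle with $\psi^p=0$ on a big open
subset of $X$. Let $V'\subset V$ be a flat subbundle of the same slope,
e.g., $V'=V$. Assume that $V'$ has a Griffiths transverse filtration
$N^\bullet$ such that $\Gr_NV'$ is a stable system with
$\theta^p\ne 0$. Then the reflexive extension of $C(V)$ is semistable
but not strongly Higgs semistable.
\end{Lemma}

\begin{proof}
Let $M^\bullet$ be any gr-semistable filtration of $V$ and let $t$ be
the largest integer such that $N^i\subset M^{i+t}$ for all $i$. The
induced map of Higgs sheaves $\Gr_NV'\to\Gr_MV$ is non-zero and its
kernel is a subsystem. Since the source is stable and the target is
semistable of the same slope, the map is injective. So
$\theta^p\ne 0$ on $\Gr_MV$.
\end{proof}

\section{Negative foliations}

By a \emph{foliation} we mean a saturated subsheaf $\cF\subset T_X$
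closed under the Lie bracket and $p$-th powers (a $1$-foliation in the
sense of \cite{Ek}). We allow $\cF=0$. The \emph{corank} of $\cF$ is
the rank of $T_X/\cF$.

\begin{Definition}
A foliation $\cF$ is \emph{negative} if $\cF\ne T_X$ and
$L_{\max}(T_X/\cF)<0$.
\end{Definition}

For $f\in K$ with $df\ne 0$, the form $df$ spans a saturated rank one
subsheaf $\cO_X(\dv(df))$ of $\Omega_X$. By Jacobson's correspondence
between foliations and fields $K^p\subset K'\subset K$ (see \cite{Ek}),
the foliations of corank one are exactly the kernels of such forms.
So condition $(*)$ says that $X$ has no negative foliation of corank
one.

Second fundamental forms of Harder--Narasimhan filtrations are a
classical tool (see, e.g., \cite{MR} and \cite{SB}). In the next lemma
we look at the kernel of such a form, on the first Frobenius pull back
for which the filtration becomes strong.

\begin{Lemma}\label{non-strong}
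Let $G$ be a torsion free sheaf of rank $m$ whose Harder--Narasimhan
filtration is not strong. Then $X$ has a negative foliation of corank
at most $m^2/4$.
\end{Lemma}

\begin{proof}
Replacing $G$ by a Frobenius pull back, we can assume that the
Harder--Narasimhan filtration of $V=F^*G$ is strong, while that of $G$
is not. By Cartier descent, some member $V'$ of the former is not
preserved by the canonical connection. Let $\cF\ne T_X$ be the kernel
of the $\cO_X$-linear map
$$T_X\to\cHom(V',V/V')$$
induced by $\nabla$. It consists of the vector fields $v$ such that
$\nabla_vV'\subset V'$. Since the curvature and the $p$-curvature
vanish, $\cF$ is a foliation. The target of the map has rank at most
$m^2/4$, and its $L_{\max}$ equals
$\mu_{\max}(V/V')-\mu_{\min}(V')<0$.
\end{proof}

\begin{Proposition}\label{existence}
$X$ has a negative foliation if and only if $\mu_{\max}(\Omega_X)>0$.
\end{Proposition}

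\begin{proof}
If $\cF$ is negative then $(T_X/\cF)^*\subset\Omega_X$ has positive
degree. Conversely, let $\mu_{\max}(\Omega_X)>0$. By Lemma
\ref{non-strong} we can assume that the Harder--Narasimhan filtration
of $T_X$ is strong. Let $\cF$ be its part with non-negative slopes.
Then $\cF\ne T_X$ and $L_{\max}(T_X/\cF)<0$. If $\cF\ne 0$ then
$L_{\min}(\cF)\ge 0$, so there are no non-zero maps from
$\cF\otimes\cF$ or $F^*\cF$ to $T_X/\cF$. In particular, the
$\cO_X$-linear maps induced by the bracket and by the $p$-th power
vanish (see \cite[Lemma 4.4]{La2}), and $\cF$ is a foliation.
\end{proof}

\section{Nilpotence of the graded Higgs field}

In this section we show that if the Higgs field associated to Simpson's
filtration has large level and the rank is small, then $\Omega_X$ has
a positive subsheaf of small rank. Let us set
$$s(X)=\inf\{\rk R:\ 0\ne R\subset\Omega_X,\ L_{\max}(R)>0\}
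\in\{1,\dots,n,\infty\}.$$

\subsection{Ranks of the graded pieces}

\begin{Lemma}\label{linear-algebra}
Let $Q$ and $G$ be finite dimensional $K$-vector spaces and let
$m=\dim G$. Let $\cA\subset\Hom(Q,G)$ and $\cB\subset\Hom(Q,G^*)$ be
subspaces such that
$$\langle b(v),a(w)\rangle=\langle b(w),a(v)\rangle$$
for all $a\in\cA$, $b\in\cB$ and $v,w\in Q$. Assume that the images of
the maps in $\cA$ span $G$ and that the maps in $\cB$ have no common
kernel. Then $\dim Q\le (m+1)^2/4$.
\end{Lemma}

\begin{proof}
Let $a_0\in\cA$ have maximal rank $t$. We use the standard fact that
$a(\ker a_0)\subset\im a_0$ for all $a\in\cA$. Indeed, otherwise
$a_0+ca$ would have rank $>t$ for general $c\in K$. Choose
$a_1,\dots,a_{m-t}\in\cA$ so that the images of $a_0,\dots,a_{m-t}$
span $G$. If $v$ is killed by all these maps then every $b(v)$ is
orthogonal to their images, so $v=0$. Thus $\ker a_0$ embeds into
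$(\im a_0)^{\oplus(m-t)}$ and
$\dim Q\le t(m+1-t)\le (m+1)^2/4$.
\end{proof}

For the rest of this section, $V$ is a semistable flat sheaf of slope
$\mu$, $N^\bullet$ is its Simpson's filtration, and $E=\Gr_NV$. We
assume that $E$ has level $\ell\ge 2$. We fix $h\ge 0$ such that
$\theta^\ell$ is non-zero on $E^{h+\ell}$, and we set
$$\cF=\ker\Big(T_X\stackrel{\theta^\ell}{\longrightarrow}
\cHom(E^{h+\ell}\otimes T_X^{\otimes(\ell-1)},E^h)\Big),\qquad Q=T_X/\cF .$$
The sheaf $Q$ is torsion free and non-zero. For the moment $\cF$ is
only a subsheaf of $T_X$.

\begin{Proposition}\label{ranks}
Let $h<i<h+\ell$ and $m=\rk E^i$. Then $s(X)\le (m+1)^2/4$. If $m=1$
then $Q$ has rank one and negative degree.
\end{Proposition}

\begin{proof}
Set $j=h+\ell-i$, so that $0<j<\ell$. Let
$$A=E^{h+\ell}/(E^{h+\ell}\cap\ker\theta^\ell),\qquad B=E^h\cap\ker\theta .$$
Since $\theta^{\ell+1}=0$, the sheaf $A$ with the zero Higgs field is a
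quotient system of $E$, concentrated in positive degree. Corollary
\ref{strict}, applied to the torsion free quotients of $A$, gives
$\mu_{\min}(A)>\mu$. Semistability of $E$ gives $\mu_{\max}(B)\le\mu$.

Let $G$ be the image of
$$\theta^j:E^{h+\ell}\otimes T_X^{\otimes j}\to E^i/(E^i\cap\ker\theta^{\ell-j}).$$
This is a non-zero torsion free sheaf of rank at most $m$. Since the
operators $\theta_v$ commute, $\theta^j$ and $\theta^{\ell-j}$ induce
maps
$$\alpha:A\otimes Q^{\otimes j}\to G,\qquad
\beta:G\otimes Q^{\otimes(\ell-j)}\to B,$$
where $\alpha$ is surjective and $\beta$ is non-zero.

Let $\cA\subset\Hom(Q_K,G_K)$ be spanned by the maps
$v\mapsto\alpha(e\otimes v\otimes v_2\otimes\dots\otimes v_j)$. Let
$\cB\subset\Hom(Q_K,G_K^*)$ be spanned by the maps sending $w$ to the
linear form
$g\mapsto\varphi(\beta(g\otimes w\otimes w_2\otimes\dots\otimes w_{\ell-j}))$,
where $\varphi\in B_K^*$. The symmetry required in Lemma
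\ref{linear-algebra} follows from commutativity of the $\theta_v$, and
the maps in $\cB$ have no common kernel by the definition of $\cF$.
Hence $\rk Q\le (m+1)^2/4$.

If the Harder--Narasimhan filtration of $G$ is not strong then $m\ge 2$
and $s(X)\le m^2/4$ by Lemma \ref{non-strong}. So let us assume that it
is strong. Since $Q^*\subset\Omega_X$, both assertions will follow if
we show that $L_{\min}(Q)<0$.

Suppose that $L_{\min}(Q)\ge 0$ and let $G''$ be the last
Harder--Narasimhan quotient of $G$. The surjection $\alpha$ gives a
non-zero map $A\to\cHom(Q^{\otimes j},G'')$, whose target has
$L_{\max}\le\mu(G'')$. Thus
$L_{\min}(G)=\mu(G'')\ge\mu_{\min}(A)>\mu$. But then
$$\mu_{\min}(G\otimes Q^{\otimes(\ell-j)})>\mu\ge\mu_{\max}(B),$$
which contradicts $\beta\ne 0$.
\end{proof}

\subsection{Graded pieces of rank one}

So far we have not used the $p$-curvature of $V$. Its nilpotence is
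what makes $\cF$ closed under $p$-th powers.

\begin{Proposition}\label{p-closed}
Assume that $V\in\MIC_{p-1}$, $\ell\ge p$, and $\rk E^i=1$ for some
$h<i<h+\ell$. Then $\cF$ is a negative foliation of corank one.
\end{Proposition}

\begin{proof}
By Proposition \ref{ranks} we only need to show that $\cF$ is a
foliation. We work at the generic point and we set $j=h+\ell-i$. Let
$x$ be any rational vector field not in $\cF$. Since $Q$ has rank one,
there is $e\in E^{h+\ell}$ with $\theta_x^\ell e\ne 0$. Then
$\theta_x^je$ spans $E^i$ and $\theta_x^{\ell-j}$ is injective on
$E^i$. For $v\in\cF$ the element $\theta_v\theta_x^{j-1}e\in E^i$ is
killed by $\theta_x^{\ell-j}$, so it is zero. Applying $\theta_x$ we
get $\theta_vE^i=0$. Since $\theta_xE^i\ne 0$, this shows that
$$\cF=\{v:\ \theta_vE^i=0\}=\{v:\ \nabla_vN^i\subset N^i\}.$$
In particular, $\cF$ is closed under the bracket.

Suppose that $y\in\cF$ and $y^{[p]}\notin\cF$. Then in the above we can
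take $x=y^{[p]}$. The operators $\nabla_x$ and $\nabla_y$ commute, so
$$0=\psi(y)^p=(\nabla_y^p-\nabla_x)^p=\nabla_y^{p^2}-\nabla_x^p .$$
Hence $\nabla_x^p$ preserves $N^i$. Lift $e$ to
$\tilde e\in N^{h+\ell}$. For $0\le t\le\ell$ the element
$\nabla_x^t\tilde e\in N^{h+\ell-t}$ has non-zero class in
$E^{h+\ell-t}$, so it lies in $N^i$ if and only if $t\le j$. For
$t=\min(j,\ell-p)$ we have $0\le t\le j<t+p\le\ell$. Therefore
$\nabla_x^t\tilde e\in N^i$ and $\nabla_x^{t+p}\tilde e\notin N^i$, a
contradiction.
\end{proof}

\section{Flat bundles associated to a negative foliation}

In this section we fix a negative foliation $\cF$ of corank $c$, and we
set $Q=T_X/\cF$ and $\lambda=-\deg Q>0$. We work on a big open subset
on which $Q$ is locally free, and we replace it by a smaller big open
subset when needed. It is convenient to use increasing filtrations
$V_j=N^{-j}$, so that the Higgs field raises the lower index.

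\subsection{Induced modules}\label{induced}

Let $\cD$ be the sheaf of crystalline differential operators and let
$\Lambda_\cF\subset\cD$ be the enveloping algebra of the Lie algebroid
$\cF$ (see \cite[Subsection 2.2]{La2}). Let $A$ be a vector bundle with
an $\cF$-module structure of zero $p$-curvature. We set
$$\cM(A)=\cD\otimes_{\Lambda_\cF}A$$
and we filter this $\cD$-module by the order of differential
operators. Let $x_1,\dots,x_c$ be local vector fields lifting a basis
of $Q$. By the Poincar\'e--Birkhoff--Witt theorem the ordered monomials
$x^\alpha$ form a basis of $\cD$ as a right $\Lambda_\cF$-module. So
$\Gr\cM(A)=S^\bullet Q\otimes A$, and the Higgs field is multiplication
via $T_X\to Q$.

The $p$-curvature $\psi(v)$ is multiplication by the central element
$v^p-v^{[p]}$ of $\cD$ (see \cite[Lemma 4.5]{La2}). For $v\in\cF$ this
element kills $A$ and hence all of $\cM(A)$. We get a horizontal map
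$$\psi:F^*Q\otimes\cM(A)\to\cM(A),$$
whose cokernel we denote by $\bar\cM(A)$. The operator $\psi(x_i)$ has
symbol $x_i^p$. So the elements $\psi(x)^\beta x^\alpha\otimes a$, where
$0\le\alpha_i<p$ and $a$ runs over a local basis of $A$, form a basis
of $\cM(A)$ compatible with the filtration. It follows that
$\bar\cM(A)$ is a flat bundle with zero $p$-curvature and
$$\Gr\bar\cM(A)=\TT(Q)\otimes A .$$
Here $\TT(Q)=\bigoplus\TT^j(Q)$ is the quotient of $S^\bullet Q$ by the
ideal generated by the $p$-th powers of local sections of $Q$. For the
trivial $\cF$-module $A=\cO$ we simply write $\cM$ and $\bar\cM$. If
$\cF=0$ then $\bar\cM$ is dual to $F^*F_*\cO_X$ with the filtration
studied in \cite{JRXY} and \cite{Su}.

\begin{Lemma}\label{truncated}
The system $\TT(Q)$ is stable, of rank $p^c$ and level $c(p-1)$. Its
last graded piece is a line bundle, contained in every non-zero
saturated subsystem.
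\end{Lemma}

\begin{proof}
Subsystems are the homogeneous ideals, and the generic fibre of
$\TT(Q)$ is $K[x_1,\dots,x_c]/(x_1^p,\dots,x_c^p)$. So only stability
needs a proof. We show that for any bundle $Q$ with $L_{\max}(Q)<0$,
every ideal $I\subset\TT(Q)$ with $0<\rk I<p^c$ satisfies
$\mu(I)<\mu(\TT(Q))$. This can be checked after a Frobenius pull back.
Hence we can assume that the Harder--Narasimhan filtration
$0=Q_0\subset\dots\subset Q_t=Q$ is strong and consists of subbundles.

Choose a basis $x_1,\dots,x_c$ of $Q_K$ adapted to this filtration. Let
$w_i<0$ be the slope of the quotient $Q_j/Q_{j-1}$ to which $x_i$
belongs. Each monomial $x^\alpha$ has a multidegree $(d_1,\dots,d_t)$,
where $d_j$ is its degree in the variables belonging to $Q_j/Q_{j-1}$.
We order multidegrees lexicographically, starting with $d_t$, and we
refine this to a monomial order. The monomials of multidegree at most
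$d$ span the generic fibre of a subbundle of $\TT(Q)$. These subbundles
form a filtration with quotients $\bigotimes_j\TT^{d_j}(Q_j/Q_{j-1})$.
Such a bundle, if non-zero, is a quotient of the semistable bundle
$\bigotimes_j(Q_j/Q_{j-1})^{\otimes d_j}$, and by the splitting
principle it has the same slope. So it is semistable of slope
$\sum w_i\alpha_i$, for any $\alpha$ of multidegree $d$.

Let $\Sigma\subset\{0,\dots,p-1\}^c$ be the set of leading exponents of
the non-zero elements of $I_K$. Intersecting the above filtration with
$I$ we get
$$\rk I=|\Sigma|,\qquad \deg I\le\sum_{\alpha\in\Sigma}\sum_iw_i\alpha_i .$$
Since $I$ is an ideal, $\Sigma$ meets every line of the box parallel to
a coordinate axis in a final segment. Thus the average of each
$\alpha_i$ over $\Sigma$ is at least $(p-1)/2$. Equality for all $i$
would mean that $\Sigma$ contains every such line that it meets, which
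is impossible for a non-empty proper subset of the box. Hence
$\mu(I)<\frac{p-1}{2}\sum w_i=\mu(\TT(Q))$.
\end{proof}

If $c\ge 2$ then $c(p-1)\ge p$, so Lemma \ref{criterion} applies to
$\bar\cM$ and gives the following:

\begin{Corollary}\label{corank2}
If $c\ge 2$ then $X$ carries a stable reflexive sheaf $G$ of rank $p^c$
such that $(G,0)$ is not strongly Higgs semistable.
\end{Corollary}

\subsection{Foliations of corank one}\label{corank-one}

Let $c=1$. Then $Q$ is a line bundle and $\TT(Q)$ has level $p-1$, so
we need one more step. Let $\cM^+$ be the kernel of the horizontal map
$\cM\to\cO$ sending $1$ to $1$. It has local basis $x,x^2,\dots$. We set
$$P=\cM/\psi(F^*Q\otimes\cM^+).$$
This is a filtered flat bundle of rank $p+1$ with
$\Gr P=\cO\oplus Q\oplus\dots\oplus Q^p$. It has a horizontal
surjection $P\to\cO$, which is the identity on $P_0=\cO$, and it sits
in an exact sequence of flat bundles
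$$0\to F^*Q\to P\to\bar\cM\to 0,$$
where $F^*Q$ carries the canonical connection and maps isomorphically
onto $\Gr_pP$. In particular, $\psi^2=0$ on $P$. The non-zero saturated
subsystems of $\Gr P$ are the sums $Q^j\oplus\dots\oplus Q^p$. So
$\Gr P$ is stable, and it has $\theta^p\ne 0$. By Lemma \ref{criterion}
the Higgs sheaf $C(P)$ violates the conjecture in rank $p+1$. On a
curve, $P$ is essentially the dual of one of the examples in
\cite[Section 4]{LS}.

The Higgs sheaf $C(P)$ need not be graded. The conjecture was
originally stated for systems of Hodge sheaves, so we give one more
construction.

\begin{Proposition}\label{graded}
If $c=1$ then $X$ carries a stable system of Hodge sheaves
$E^1\oplus E^0$ of rank at most $2p+1$ which is not strongly Higgs
semistable.
\end{Proposition}

\begin{proof}
The projection $T_X\to Q$ makes $\cO\oplus Q$ into a system of Hodge
bundles. Its inverse Cartier transform is an extension
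$$0\to F^*Q\to W\stackrel{\varepsilon}{\longrightarrow}\cO\to 0$$
with $p$-curvature $\psi(v)w=\pm\varepsilon(w)F^*\bar v$, where
$\bar v$ is the image of $v$ in $Q$. Let $A\subset W$ be the maximal
destabilizing subsheaf of the underlying bundle (so $A=W$ if this
bundle is semistable). Then $\mu(A)\ge-p\lambda/2>\deg F^*Q$, and hence
$\varepsilon|_A\ne 0$.

First assume that $\cF$ does not preserve $A$. Then $A$ has rank one,
the line bundle $L=\cHom(A,W/A)$ has negative degree, and the second
fundamental form $T_X\to L$ is non-zero on $\cF$. So
$T_X\to Q\oplus L$ is generically surjective. Take
$V=\bar\cM\otimes W$, with the tensor product of the filtration of
$\bar\cM$ and of $A\subset W$. Then
$$\Gr V=A\otimes\TT(Q)\otimes(\cO\oplus L),$$
and its saturated subsystems correspond to the homogeneous ideals of
$K[x,y]/(x^p,y^2)$. The monomial $x^iy^j$ corresponds to a line bundle
summand of degree $\deg A-i\lambda+j\deg L$. So the last paragraph of
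the proof of Lemma \ref{truncated}, applied to the box
$\{0,\dots,p-1\}\times\{0,1\}$, shows that $\Gr V$ is stable. Since
$x^{p-1}y\ne 0$, we have $\theta^p\ne 0$. If we write $\bar\cM=F^*G$
then $C(V)=G\oplus(G\otimes Q)$ is a system of rank $2p$, and we
conclude by Lemma \ref{criterion}.

Now assume that $\cF$ preserves $A$. Then $A$ is an $\cF$-module with
zero $p$-curvature, and the inclusion $A\subset W$ extends to a
horizontal map $\cM(A)\to W$. Its composition with $\varepsilon$
factors through $\bar\cM(A)$. Let us set
$$V=\bar\cM(A)\times_{\cO}W .$$
If we write $\bar\cM(A)=F^*G$ then by exactness
$C(V)=G\times_\cO(\cO\oplus Q)=G\oplus Q$. This is a system of rank
$p\rk A+1\le 2p+1$.

We have a horizontal map $\cM(A)\to V$. For $j<p$ let $V_j$ be the
image of $\cM(A)_j$, and let $V_p=V$. Since $\cM(A)_{p-1}$ maps
isomorphically onto $\bar\cM(A)$, we have $V=V_{p-1}\oplus F^*Q$. So
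there is an exact sequence of systems
$$0\to Q^p\to\Gr V\to E'=\TT(Q)\otimes A\to 0 .$$
For $a\in A$ we have $x^pa\equiv\psi(x)a$ modulo $V_{p-1}$. Thus the
last component $Q^p\otimes A\to Q^p$ of the Higgs field is
$\pm\,{\rm id}\otimes\varepsilon$, and $\theta^p\ne 0$ on $\Gr V$.

It remains to show that $\Gr V$ is stable. The graded pieces of $E'$
are semistable of equal rank and decreasing slopes, while the graded
pieces of any subsystem have non-decreasing ranks. So $E'$ is
semistable. Moreover,
$$\mu(E')=\mu(A)-\frac{(p-1)\lambda}{2}>-p\lambda,$$
which gives $-p\lambda<\mu(V)<\mu(E')$. Let $S$ be a proper non-zero
saturated subsystem of $\Gr V$. If $S$ contains $Q^p$ then
$(\Gr V)/S$ is a quotient of $E'$, so its slope is larger than
$\mu(V)$. Otherwise $S_p=0$, so $S$ is contained in
$\TT(Q)\otimes\ker(\varepsilon|_A)\subset\TT(Q)\otimes F^*Q$. Then
$\mu(S)\le-p\lambda<\mu(V)$.
\end{proof}

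\subsection{Increasing the rank}

We would like to add direct summands to the above examples, but in
general there are no line bundles of the required degree. So we use
extensions which are very far from being split.

\begin{Lemma}\label{flag}
Assume that $n\ge 2$. Let $L_1,\dots,L_m$ be line bundles on $X$ and
let $b$ be a real number. Then on some big open subset there is a
vector bundle $B$ with a flag $0=B_0\subset\dots\subset B_m=B$ such
that $B_i/B_{i-1}=L_i$ and every saturated subsheaf of $F^*B$, other
than the $F^*B_i$, has degree $<b$.
\end{Lemma}

\begin{proof}
Fix a closed point $o\in X$ and sections $u,v$ of $\cO_X(H)$ whose
common zero locus has codimension $2$, and which form part of a regular
system of parameters at $o$. For $a\gg 0$ choose maps
$t_i:L_i\to L_{i-1}(2aH)$, $2\le i\le m$, which do not vanish at $o$. We
define $B$ by gluing copies of $\bigoplus L_i$ on $\{u\ne 0\}$ and
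$\{v\ne 0\}$ by means of $1+\sum t_i/(uv)^a$.

Let $S\subset F^*B$ be saturated and different from all $F^*B_i$. Set
$$S_i=(S\cap F^*B_i)/(S\cap F^*B_{i-1})\subset F^*L_i .$$
There is $i\ge 2$ with $S_i\ne 0$ and $S_{i-1}=0$. Then the inclusion
$S_i\subset F^*L_i$ lifts to $F^*(B_i/B_{i-2})$. In codimension one we
have $S_i=F^*L_i(-Z)$ for an effective divisor $Z$ on $X$, and the
lifting extends to this line bundle wherever $B$ is defined. Let $z$ be
a local equation of $Z$ at $o$. Comparing the two charts we get
$$\frac{t_i^pz}{(uv)^{pa}}\in\cO_{X,o}[u^{-1}]+\cO_{X,o}[v^{-1}].$$
Since $u,v$ is a regular sequence, this implies that
$z\in(u^{pa},v^{pa})$. So $Z$ has multiplicity at least $pa$ at $o$,
and hence $\deg Z\ge pa$. Therefore
$\deg S\le p\sum_j|\deg L_j|-pa$, which is less than $b$ for large $a$.
\end{proof}

\begin{Proposition}\label{padding}
If $X$ has a negative foliation then the conjecture fails in every
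sufficiently large rank. If the foliation has corank one then it fails
in every rank $r>p$.
\end{Proposition}

\begin{proof}
Let $V'=\bar\cM$ if $c\ge 2$ and $V'=P$ if $c=1$. Set $r'=\rk V'$ and
$E'=\Gr V'$. We know that the conjecture fails in rank $r'$, so let
$r>r'$. If $X$ is a curve of genus $g$ then, as in \cite{LS}, we apply
Lemma \ref{criterion} to $P\oplus(F^*L)^{\oplus(r-r')}$, where $L$ is a
line bundle of degree $1-g$. From now on $n\ge 2$.

The last graded piece $E'_\ell=V'/V'_{\ell-1}$ is a line bundle,
contained in every non-zero saturated subsystem of $E'$. There is a
line bundle $L_1$ and a horizontal inclusion $F^*L_1\subset V'$ which
maps non-trivially to $E'_\ell$. Indeed, for $c=1$ we take $L_1=Q$. For
$c\ge 2$ we have $V'=F^*G$, and the pull backs of the rank one
subsheaves of $G$ span $V'_K$.

Let us set $\delta(S)=\deg S-\mu(V')\rk S\in\frac1{r'}\ZZ$. Since $E'$
is stable, there is $\gamma>0$ such that $\delta(I)\le-\gamma$ for all
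proper non-zero saturated subsystems $I\subset E'$. Put $m=r-r'+1$ and
choose integral powers $L_2,\dots,L_m$ of $\det Q$ so that
$$\delta(F^*L_i)\le 0\ \hbox{ for }2\le i<m,\qquad
0\le\Delta:=\sum_{i=2}^m\delta(F^*L_i)<p\lambda .$$
We will show that the conjecture fails in rank $r$ if
\begin{equation}\label{margin}
\Delta r'<\gamma r .
\end{equation}
This holds for all large $r$. If $c=1$ then $\mu(V')=-p\lambda/2$, so
$\Delta$ is $0$ or $p\lambda/2$. In this case
$\delta(Q^j\oplus\dots\oplus Q^p)=-j(p+1-j)\lambda/2$, so we can take
$\gamma=p\lambda/2$, and (\ref{margin}) holds for all $r>r'$.

Take $B$ as in Lemma \ref{flag}, with $b\ll 0$, and form the push out
$$V=(V'\oplus F^*B)/F^*L_1 .$$
This is a flat bundle of rank $r$ with $\psi^p=0$ and
$\delta(V)=\Delta$. We filter it by $V_j=V'_j$ for $j<\ell$ and
$V_\ell=V$. Then $E=\Gr V$ contains $E'$ and differs from it only in
the last piece $E_\ell=(E'_\ell\oplus F^*B)/F^*L_1$. This piece contains
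$F^*B$, with a torsion quotient that does not depend on $B$.

Let $S\subset E$ be a proper non-zero saturated subsystem. Then
$S_\ell\ne 0$, as otherwise $S$ would be a non-zero saturated subsystem
of $E'$ not containing $E'_\ell$. The degrees of the pieces $S_j$,
$j<\ell$, are bounded from above independently of $B$. So by the choice
of $b$, either $\delta(S)<0$ or $S_\ell=E'_\ell+F^*B_i$ for some
$i\ge 1$. In the latter case
$$\delta(S)=\delta(S\cap E')+\sum_{j=2}^i\delta(F^*L_j).$$
If $i<m$ then this gives $\delta(S)\le 0$. If $i=m$ then
$S\cap E'\ne E'$ and $\rk S\ge r-r'$, so by (\ref{margin})
$$\delta(S)\le\Delta-\gamma<\frac{r-r'}{r}\,\Delta\le\frac{\rk S}{r}\,\Delta .$$
Thus if $\Delta>0$ then $E$ is stable, with $\theta^p\ne 0$. If
$\Delta=0$ then $E$ is semistable and $V'\subset V$ have the same
slope. In both cases Lemma \ref{criterion} applies.
\end{proof}

\section{The Lan--Sheng--Zuo conjecture in large rank}

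\subsection{Main theorems}

We begin with a bound which is valid on every liftable variety.

\begin{Theorem}\label{range}
Let $s=s(X)$. The conjecture holds canonically in every rank
$$r\le(\lceil 2\sqrt s\,\rceil-1)(p-1)+1 .$$
If $s=\infty$ then it holds canonically in all ranks.
\end{Theorem}

\begin{proof}
Let $V$ be a semistable flat sheaf of rank $r$ such that $\Gr_{N_S}V$
has level $\ell\ge p$. By Proposition \ref{ranks}, $s$ is finite and
each of the $\ell-1$ pieces $E^i$ with $h<i<h+\ell$ has rank at least
$\lceil 2\sqrt s\,\rceil-1$. As $E^h$ and $E^{h+\ell}$ are non-zero, we
get $r\ge(\lceil 2\sqrt s\,\rceil-1)(p-1)+2$.
\end{proof}

\begin{Corollary}\label{picard}
Assume that $X$ has Picard number one and set $\sigma=\min(n,p)$. Then
$s(X)\ge\min(\sigma,2\sqrt\sigma)$. In particular, the conjecture holds
canonically for $r\le 2p-1$ if $n\ge 2$, and for $r\le 3p-2$ if
$n\ge 3$ and $p\ge 3$.
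\end{Corollary}

\begin{proof}
By \cite[Corollaire 2.8]{DI} we have
$H^0(X,\Omega_X^j\otimes L^{-1})=0$ for ample $L$ and $j<\sigma$. Line
bundles of positive degree on $X$ are ample, so every subsheaf of
$\Omega_X$ of positive degree has rank at least $\sigma$. Let
$R\subset\Omega_X$ satisfy $L_{\max}(R)>0$. If the Harder--Narasimhan
filtration of $R$ is strong then $\mu_{\max}(R)>0$, so $\rk R\ge\sigma$.
Otherwise Lemma \ref{non-strong} gives $(\rk R)^2/4\ge\sigma$.
\end{proof}

Below rank $2p$ we have an exact criterion.

\begin{Theorem}\label{below-2p}
If $\deg\dv(df)\le 0$ for all $f\in K$ with $df\ne 0$, then the
conjecture holds canonically in every rank $r\le 2p-1$. Otherwise it
fails in every rank $r>p$.
\end{Theorem}

\begin{proof}
Let $V\in\MIC_{p-1}$ be semistable of rank $r\le 2p-1$ and suppose that
$\Gr_{N_S}V$ has level $\ell\ge p$. The pieces $E^h,\dots,E^{h+\ell}$
are non-zero and $r<2\ell$, so $\rk E^i=1$ for some $h<i<h+\ell$. By
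Proposition \ref{p-closed}, $X$ has a negative foliation of corank one,
i.e., $(*)$ fails. This proves the first assertion. The second one
follows from Proposition \ref{padding}.
\end{proof}

Finally, we can say when the full conjecture is true.

\begin{Theorem}\label{all-ranks}
The following conditions are equivalent:
\begin{enumerate}
\item $\mu_{\max}(\Omega_X)\le 0$,
\item the conjecture holds canonically in every rank,
\item the conjecture holds in infinitely many ranks,
\item every stable system of Hodge sheaves $E^1\oplus E^0$ of rank at
most $\max(p^n,2p+1)$ is strongly Higgs semistable (here we allow
$E^1=0$).
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (1). By Proposition \ref{existence} and Lemma \ref{non-strong}
all Harder--Narasimhan filtrations on $X$ are strong (this is the
theorem of \cite{MR}). So $s(X)=\infty$, and (2) follows from Theorem
\ref{range}. Clearly, (2) implies (3) and (4).

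If (1) fails then by Proposition \ref{existence} there is a negative
foliation, of some corank $c\le n$. Then (3) fails by Proposition
\ref{padding}. Condition (4) fails by Corollary \ref{corank2} if
$c\ge 2$, and by Proposition \ref{graded} if $c=1$.
\end{proof}

\begin{Remark}
If $(*)$ holds and $\mu_{\max}(\Omega_X)>0$ then the first rank in
which the conjecture fails lies between $2p$ and $p^n$. We do not
determine this rank in general. Note also that our counterexamples are
reflexive sheaves with no condition on the Chern classes. In dimension
$n\ge 2$ they do not decide the conjecture restricted to bundles with
vanishing Chern classes.
\end{Remark}

\subsection{Optimality of the bound $2p-1$}

\begin{Proposition}\label{sharp}
For every $p$ there is a smooth projective polarized threefold, liftable
to $W(k)$, which satisfies $(*)$ and on which the conjecture fails in
rank $2p$.
\end{Proposition}

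\begin{proof}
Let $B$ be a connected \'etale double cover of an ordinary curve of
genus $2$ and let $\iota$ be its involution. The automorphism
$\tau(b_1,b_2)=(b_2,\iota b_1)$ generates a free action of $\ZZ/4$ on
$B\times B$. It exchanges the two summands of
$\Omega_{B\times B}=\omega_1\oplus\omega_2$. Let $\pi:Y\to B\times B$ be
the bundle of lines in $\Omega_{B\times B}$ and let
$X=Y/\langle\tau\rangle$. Since $(B,\iota)$ lifts to $W(k)$, so does
$X$.

We omit $\pi^*$ from the notation. Let $L\subset\omega_1\oplus\omega_2$
be the tautological line bundle on $Y$ and let $Z_i$ be the zero divisor
of $L\to\omega_i$. Then $Z_1$ and $Z_2$ are disjoint sections of $\pi$,
$L\sim\omega_i-Z_i$ and $\Omega_\pi\sim-Z_1-Z_2$. The class
$$\xi=\omega_1+\omega_2-L\sim\omega_2+Z_1\sim\omega_1+Z_2$$
is globally generated and $\pi$-ample. So $H=4\xi+\omega_1+\omega_2$ is
ample. It descends to a polarization of $X$, and we compute all degrees
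on $Y$ with respect to $H$. Let $d>0$ be the intersection number
$\omega_1\omega_2$ on $B\times B$. We have
$\xi^2=\omega_1\omega_2+\omega_1Z_1+\omega_2Z_2$ and
$H|_{Z_1}=5\omega_1+\omega_2$. Hence for a divisor $D'$ on $B\times B$
$$\deg\pi^*D'=24(\omega_1+\omega_2)D',\qquad
\lambda:=\deg\omega_i=24d,\qquad\eta:=\deg Z_i=10d .$$

\medskip

First we check $(*)$. Let $D$ be an effective divisor on $Y$ with
$\deg D<\lambda$. We claim that its multiplicity along $Z_1$ is equal to
\begin{equation}\label{mult}
\lfloor DZ_1\omega_2/d\rfloor .
\end{equation}
Assume first that $D$ is invariant under the action of $\Gm$ along the
fibres of $\pi$. Then $D=aZ_1+a'Z_2+\pi^*D'$ with $a,a'\ge 0$ and $D'$
effective. The classes $\omega_i$ are nef, so $\deg D<\lambda$ gives
$0\le\omega_2D'<d$. Since $Z_1|_{Z_1}=\omega_1-\omega_2$, we have
$DZ_1\omega_2=ad+\omega_2D'$, which proves the claim in this case. In
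general $H^0(Y,\cO(D))$ is spanned by eigenvectors of $\Gm$. By what we
have just shown they all vanish to the same order along $Z_1$, so they
have the same weight. Thus every section is an eigenvector and $D$ is
invariant.

Suppose that $(*)$ fails on $X$. Then there is a $\tau$-invariant
$f\in k(Y)$ such that $M=\cO_Y(\dv(df))\subset\Omega_Y$ has positive
degree. Since $\deg\Omega_\pi<0$, we have
$M\subset\omega_1\oplus\omega_2$. By $\tau$-invariance both projections
$M\to\omega_i$ are non-zero. Their zero divisors $D_i$ have degree
$<\lambda$, and $D_1-D_2\sim\omega_1-\omega_2$. By (\ref{mult}) the
multiplicity of $D_1-D_2$ along $Z_1$ is $1$.

Let $t_1$ and $t_2$ be separating functions on the two factors $B$ and
let $z$ be a fibre coordinate vanishing on $Z_1$. Then
$df=g_1dt_1+g_2dt_2$ and $g_1/g_2$ has order $1$ along $Z_1$. But
$\partial f/\partial z=0$, so the functions
$g_i=\partial f/\partial t_i$ are also killed by $\partial/\partial z$.
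Thus they lie in $k(B\times B)(z^p)$, and their orders along $Z_1$ are
divisible by $p$. This contradiction proves $(*)$.

\medskip

Now we construct the counterexample. The kernel of
$T_Y\to Q_i=\omega_i^{-1}$ is a negative foliation of corank one on $Y$.
Let $P_i$ be the corresponding flat bundle from Subsection
\ref{corank-one}. The fibre product $P_1\times_\cO P_2$, with the
filtration induced from $P_1\oplus P_2$, has graded pieces $\cO$ and
$Q_1^j\oplus Q_2^j$ for $1\le j\le p$. It contains the flat subbundle
$F^*(Q_1\oplus Q_2)$, which maps isomorphically onto the last piece. Let
$L^\perp$ be the kernel of $Q_1\oplus Q_2\to L^{-1}$ and set
$$V=(P_1\times_\cO P_2)/F^*L^\perp .$$
This is a flat bundle of rank $2p$ with $\psi^2=0$, and
$$\Gr V=\cO\oplus\bigoplus_{j=1}^{p-1}(Q_1^j\oplus Q_2^j)\oplus L^{-p}.$$
The generic fibre of this system is
$k(Y)[x_1,x_2]/(x_1x_2,\,x_1^p-ux_2^p)$ for some $u\ne 0$. In
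particular, $\theta^p\ne 0$.

Let $S$ be a proper non-zero saturated subsystem and let
$s_j=\rk S_j$. Then $s_0=0$ and $s_p=1$, and multiplication by
$x_1+x_2$ shows that $s_1\le\dots\le s_{p-1}$. For $j<p$ the $j$-th
piece of $\Gr V$ is semistable of slope $-j\lambda$, and
$\deg L^{-p}=-p\lambda+p\eta$. Therefore
$$\deg S+\frac{p\lambda}{2}\rk S\le
\lambda\sum_{j=1}^{p-1}s_j\Big(\frac p2-j\Big)+p\Big(\eta-\frac\lambda2\Big)<0,$$
since the sum is non-positive and $\eta<\lambda/2$. On the other hand,
$\deg V+\frac{p\lambda}{2}\rk V=p\eta>0$. So $\Gr V$ is stable.

The construction is canonical, so $V$, its connection and its
filtration are $\tau$-equivariant. They descend to $X$, where the
associated graded system is again stable and has $\theta^p\ne 0$. Now
the assertion follows from Lemma \ref{criterion}.
\end{proof}

\end{document}
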